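# TAIL EXPANSIONS OF EVERY ORDER FOR THE WAITING TIME IN A MANY-SERVER QUEUE WITH PARETO-TYPE SERVICE TIMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a stable GI/GI/s queue whose load is not an integer, whose service density has an asymptotic expansion in powers, and whose interarrival times have all moments. We prove that the tail of the stationary waiting time has an expansion of every order in powers and logarithms. This holds for any number of servers and any tail index greater than 1. The leading coefficient, and certain later ones, are obtained from an algebraic recursion. An application to the queue length is given.

**Keywords:** tail expansion, many-server queue, waiting time, regular variation, Kiefer–Wolfowitz recursion

## 1. Introduction.

The maximum of a random walk with negative drift is the stationary waiting time of a queue with one server. With two or more servers this description is lost, and with it the ladder heights and the Wiener–Hopf factorization on which refined asymptotics usually rest.

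Let $(\sigma_n)$ and $(\tau_n)$ be independent sequences of independent and identically distributed service and interarrival times, with means $b$ and $a$. Write $B$ for the service distribution and $\overline B=1-B$. Customers are served in order of arrival by $s$ identical servers, and the system starts empty. If the load $\rho=b/a$ is less than $s$, the waiting time $W_n$ of the $n$-th customer converges in law to a finite random variable $W$ (Kiefer and Wolfowitz, 1955). Suppose that $\overline B$ is regularly varying of index $-\alpha<-1$.

For $s=1$, Veraverbeke's (1977) theorem gives
$$P\{W>x\}\sim\frac1{a-b}\int_x^\infty\overline B(t)\,dt .$$
This approximation can be poor at levels of practical interest (Abate, Choudhury and Whitt, 1994), and further terms have long been sought. Second-order results are in Omey and Willekens (1986) and Borovkov (2015). Longer expansions are in Willekens and Teugels (1992) and Borovkov and Borovkov (2002). Our starting point is Barbe, McCormick and Zhang (2006), who show that smoothness of the tail passes to the ascending Wiener–Hopf factor. They deduce an expansion whose number of terms is limited by $\alpha$.

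For $s\ge2$, even the first term is difficult. Put
$$d=s-\lfloor\rho\rfloor ,$$
which, for noninteger $\rho$, is the least number of servers whose removal overloads the others. Whitt (2000) conjectured that the tail of $W$ behaves like the $d$-th power of the integrated tail of $B$. Foss and Korshunov (2006) found sharp equivalents for $s=2$ and $\rho\neq1$, and doubted that explicit ones could be found for $1\le\rho\le s-1$ in general. For any $s$ and noninteger $\rho$, Foss and Korshunov (2012) proved that
$$P\{W>x\}\asymp\Bigl(\int_x^\infty\overline B(t)\,dt\Bigr)^d,\tag{1.1}$$
meaning that the ratio of the two sides stays between positive constants. To our knowledge, the literature contains no general sharp equivalent for $s\ge3$, and no second term for $s\ge2$.

We obtain expansions of arbitrary order, for every $s$, every noninteger load and every $\alpha>1$, when $B$ is of Pareto type. We do not treat general slowly varying factors. Nor do we treat integer loads, where other exponents appear (Blanchet and Murthy, 2015).

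## 2. Expansions.

We truncate the service times at a level $T$, eventually of order $\sqrt x$, and write the excess over $T$ as a mixture of exponential periods during which a server is blocked. The law of $W$ becomes a convergent series in the number of blockings. Each term is a finite-dimensional integral whose singularities can be located, uniformly in $T$, without solving the queue.

Several ingredients are borrowed. Mixtures of exponentials are used for this purpose, with one server, by Abate, Choudhury and Whitt (1994). Vatamidou, Adan, Vlasiou and Zwart (2013) treat a heavy tail as a perturbation of a light one. We also use the age process of Sengupta (1989), the spectral method of Nagaev (1957), the sectors of Hepp (1966) and the contour of Flajolet and Odlyzko (1990).

**Definition.** *The distribution $B$ is of Pareto type if it has a density on a neighborhood of infinity and there are $1<\alpha=\alpha_0<\alpha_1<\cdots$, tending to infinity, and real numbers $c_i$ with $c_0>0$, such that for every $I$,*
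$$B'(x)=\sum_{0\le i\le I}c_i\alpha_ix^{-\alpha_i-1}+O(x^{-\alpha_{I+1}-1}).$$

The Pareto, Lomax, Burr, Fréchet, inverse gamma and Fisher distributions are of this type whenever their mean is finite.

**Definition.** *Let $\mathcal E$ be the set of numbers*
$$\gamma=(\alpha_{i_1}-1)+\cdots+(\alpha_{i_n}-1)+m,\qquad n\ge d,\quad m\in\mathbb N=\{0,1,\dots\}.\tag{2.1}$$
*The multiplicity $\operatorname{mult}\gamma$ is the number of values of $n$ for which $\gamma$ has such a representation. The exponent $n(\alpha-1)$ is simple if it has only one representation.*

The set $\mathcal E$ is locally finite. Its least element is $d(\alpha-1)$, which is simple.

The coefficients of simple exponents come from the following calculus. For $0\le r\le s$ put $\delta_r=1-r/\rho$. For $\Lambda>0$ define operators on functions of $\theta$ by
$$\mathsf Gf=\frac{f(\theta)}{\Lambda+\delta_r\theta},\qquad \mathsf Uf=\frac r\rho\,\mathsf Gf\qquad\text{if }\delta_r>0,$$
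and, with $\theta_*=-\Lambda/\delta_r$,
$$\mathsf Gf=\frac{f(\theta)-\theta f(\theta_*)/\theta_*}{\Lambda+\delta_r\theta},\qquad \mathsf Uf=\frac r\rho\,\mathsf Gf+\frac{\delta_rf(\theta_*)}\Lambda\qquad\text{if }\delta_r<0 .$$
If $f$ is the Laplace transform of the law of $v$, then $\mathsf Gf$ is that of the $\Lambda$-discounted occupation measure of the path $(v+\delta_rt)^+$. In $\mathsf Uf$, time spent away from $0$ is given weight $r/\rho$.

Given positive $\lambda,\mu_1,\mu_2,\dots$ and a set $A$ of at most $s$ positive integers, write $\mathsf G_A$, $\mathsf U_A$ for these operators with $r=s-|A|$ and $\Lambda=\lambda+\sum_{j\in A}\mu_j$. Set $f_{0,\emptyset}=\lambda$ and, for $A\subset\{1,\dots,k\}$,
$$f_{k,A}=\pm\,\mathsf U_{A\setminus\{k\}}f_{k-1,A\setminus\{k\}}+\sum_{j\le k,\ j\notin A}\mu_j\,\mathsf G_{A\cup\{j\}}f_{k,A\cup\{j\}} .\tag{2.2}$$
The sign is $+$ if $k\in A$ and $-$ otherwise, and sets with more than $s$ elements are omitted. Put
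$$\phi_n(\theta,\mu)=\lim_{\lambda\to0}\sum_A\mathsf U_Af_{n,A}.$$
This is a rational function, homogeneous of degree $-n$. The proof below shows that the limit exists and that
$$\int_{(0,1]^n}\phi_n(\theta,\mu)\,(\mu_1\cdots\mu_n)^{\alpha-1}\,d\mu\tag{2.3}$$
has an expansion in powers and logarithms as $\theta\downarrow0$.

Let $\gamma=n(\alpha-1)$ be simple. If $\gamma$ is not an integer, define $\kappa_n$ as $-1/\Gamma(1-\gamma)$ times the coefficient of $\theta^\gamma$ in (2.3). If it is an integer, define $\kappa_n$ as $(-1)^{\gamma+1}\Gamma(\gamma)$ times the coefficient of $\theta^\gamma\log\theta$. Thus $\kappa_n$ depends only on $n$, $s$, $\rho$ and $\alpha$.

**Theorem.** *Suppose that $B$ is of Pareto type, that $\tau_1$ has moments of all orders, and that $\rho$ is less than $s$ and not an integer. There are polynomials $P_\gamma$, of degree less than $\operatorname{mult}\gamma$, such that for every $M$,*
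$$P\{W>x\}=\sum_{\gamma\in\mathcal E,\ \gamma\le M}x^{-\gamma}P_\gamma(\log x)+o(x^{-M})$$
*as $x$ tends to infinity. If $\gamma=n(\alpha-1)$ is simple, then*
$$P_\gamma=\kappa_n\Bigl(\frac{c_0}{a\,\Gamma(\alpha)}\Bigr)^n .\tag{2.4}$$
*Moreover, $\kappa_d>0$.*

**Remark.** For a Pareto or Lomax distribution with irrational index, there are no logarithms, and the asymptotic series is
$$P\{W>x\}\sim\sum_{n\ge d}\ \sum_{m\ge0}C_{n,m}\,x^{-n(\alpha-1)-m}.$$
Every $C_{n,0}$ is then given by (2.4). In general, (2.4) gives all the terms with $\gamma<d(\alpha-1)+\min(1,\alpha_1-\alpha)$. These terms are insensitive to the shape of the interarrival law and of the body of $B$. We do not claim closed forms for the other coefficients, which already involve ladder height moments when $s=1$.

**Remark.** If $s-1<\rho<s$, then (2.2) gives
$$\phi_1=\frac1{s-\rho}\Bigl(\frac1{\mu_1+\delta_{s-1}\theta}-\frac1{\mu_1}\Bigr).$$
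The leading term is then equivalent to $(sa-b)^{-1}\int_{x/\delta_{s-1}}^\infty\overline B$. This is Veraverbeke's formula for $s=1$, and Theorem 2 of Foss and Korshunov (2006) for $s=2$.

**Application.** Let $\mathsf N$ be the number of waiting customers found by an arrival in the stationary regime. It is at least $n$ exactly when the $n$-th preceding customer is still waiting. Hence
$$P\{\mathsf N\ge n\}=P\{W>\tau_1+\cdots+\tau_n\},$$
with $W$ independent of the sum. The sum lies within $n^{3/4}$ of $na$, except with probability smaller than any power of $1/n$. Its $j$-th central moment is a polynomial in $n$ of degree at most $j/2$. Expanding each term of the Theorem about $na$ by Taylor's formula gives the following.

**Corollary.** *Under the assumptions of the Theorem, $P\{\mathsf N\ge n\}$ has an expansion of every order in the functions $n^{-\gamma}\log^jn$, with $\gamma\in\mathcal E$ and $j<\operatorname{mult}\gamma$. For simple $\gamma$, the coefficient of $n^{-\gamma}$ is $a^{-\gamma}P_\gamma$.*

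## 3. Proof of the theorem.

Our estimates need to be uniform over a class of inputs. Let $\mathcal F$ consist of the pairs of laws of nonnegative variables $\sigma,\tau$ such that
$$P\{\sigma>x\}+P\{\tau>x\}\le C_0x^{-\alpha}\quad(x>0),\qquad P\{\sigma\in dx\}\ge C_0^{-1}x^{-\alpha-1}dx\quad(x>C_0),$$
and $|E\sigma-b|+|E\tau-a|\le1/C_0$. We take $C_0$ so large that the given pair satisfies these conditions with room to spare, and that all loads lie in a compact subset of $(\lfloor\rho\rfloor,\lfloor\rho\rfloor+1)$.

Take a pair in $\mathcal F$ and a large $T$. Replace $\sigma,\tau$ by $\sigma\wedge T,\tau\wedge T$, with means $b_T,a_T$ and load $\rho_T$. In this section $\delta_r=1-r/\rho_T$, which is bounded away from $0$. Unless stated otherwise, *time is measured in units of $T$*, so that service and interarrival times are at most $1$. Constants $c,C>0$ do not depend on the pair, on initial states, or on $T$, provided $T$ is large enough.

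For $0\le r\le s$, the *queue* with $r$ servers is the following Markov process $X_t$ with states $x=(v,R)\in[-1,\infty)\times[0,1]^r$. The vector $R$ lists the residual service times. The number $v$ is the time since the arrival of the first customer whose service has not begun; it is negative if that customer has yet to arrive.

If $v\ge0$ and some $R_i=0$, then $x$ is a *start state*. The first such $R_i$ is at once replaced by a service time, and $v$ is decreased by an independent interarrival time. Otherwise $v$ increases, and the positive $R_i$ decrease, at unit speed. The value of $v$ in a start state is the waiting time of the customer concerned. Simultaneous starts are performed in succession, and we allow stopping between them.

The *free process* is defined in the same way for $v\in\mathbb R$, without requiring $v\ge0$ for a start. It commutes with the shift $S:(v,R)\mapsto(v+1,R)$. Its kernels carry a bar.

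Let $V_t$ be the first coordinate of $X_t$. Write $V_t=v+t-Z_t$, and let $N_t$ be $1/T$ times the number of starts in $[0,t]$. The two processes coincide up to time $t$ unless $Z_t>v$. If $Y_n$ is the $n$-th start state and $t_n$ its time, put
$$G_\Lambda f(x)=E_x\int_0^\infty e^{-\Lambda t}f(X_t)\,dt,\qquad U_\Lambda f(x)=\frac1TE_x\sum_ne^{-\Lambda t_n}f(Y_n).$$
Kernels act on measures from the right. With $Q=G_1$ and $w=1-\Lambda$, the resolvent identity gives, for $0<\Lambda<1$,
$$G_\Lambda=(I-wQ)^{-1}Q,\qquad U_\Lambda=(I-wQ)^{-1}U_1 .\tag{3.1}$$

**Lemma 1.** *For both processes and $0<\eta\le1$,*
$$E_xe^{\eta(N_t+Z_t)}\le e^{C\eta(1+t)},\tag{3.2}$$
*even if servers are withdrawn and restored at prescribed times. For the free process, $E_xV_t=v+\delta_rt+O(1)$. For small $\eta>0$,*

(i) *if $\delta_r>0$, both processes satisfy $E_xe^{-\eta V_t}\le Ce^{-\eta v-c\eta t}$;*

(ii) *if $\delta_r<0$, the free process satisfies $E_xe^{\eta V_t}\le Ce^{\eta v-c\eta t}$, and the queue satisfies the same bound with an added constant $C_\eta$.*

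**Proof.** A server makes more than $n$ starts in a unit interval only if $n$ consecutive service times add up to at most $T$ in the original scale. This has probability at most $e^T(Ee^{-(\sigma\wedge T)})^n\le e^{T-cn}$. So each exponential moment of $N_1$ is bounded for large $T$. Since $Ee^{2(\tau\wedge T)/T}\le1+C/T$, the process $\exp(2Z_t-CN_t)$ is a supermartingale. The Cauchy–Schwarz inequality then bounds $Ee^{N_1+Z_1}$. The Markov property and Jensen's inequality give (3.2).

Wald's identity gives $EZ_t=a_TEN_t$. In the free process each server performs a renewal process with steps at most $1$, so $EN_t=rt/b_T+O(1)$. In the queue, the work started by time $t$ is at most $r(t+1)$, so $EN_t\le r(t+1)/b_T$.

Hence, for a large fixed $t_0$, the mean of $V_{t_0}-v$ is at least $1$ if $\delta_r>0$. It is at most $-1$ if $\delta_r<0$, provided, for the queue, that $v$ is large. By (3.2) and Taylor's formula, $Ee^{\mp\eta(V_{t_0}-v)}\le e^{-\eta/2}$ in these respective cases. Iteration yields (i) and (ii). ∎

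Let $\mathcal M_\eta$ be the space of complex measures with norm $\int e^{\eta|v|}d|m|$. Call a kernel *regular* if, on measures carried by $v\ge-1$ and for all small $\eta>0$, it is the sum of

- a kernel commuting with $S$ and bounded on $\mathcal M_\eta$, and
- a kernel bounded from $\mathcal M_{-\eta}$ to $\mathcal M_\eta$.

On the event $Z_t>v$ we have $|v|+|V_t|\le2+t+3Z_t$. So (3.2) shows that $G_\Lambda=\overline G_\Lambda+(G_\Lambda-\overline G_\Lambda)$ is regular, and likewise $U_\Lambda$. Both parts are holomorphic in $\Lambda$ on any half-plane $\operatorname{Re}\Lambda>\epsilon>0$, for $\eta$ small depending on $\epsilon$. Their norms there are $O(1/\operatorname{Re}\Lambda)$ for $G_\Lambda$ and $O(1)$ for $U_\Lambda$.

**Lemma 2.** *If $|v-v'|\le1$, then $Q(x,\cdot)\wedge Q(x',\cdot)$ has mass at least $c$, and the same holds for $\overline Q$. If $\delta_r<0$ and $v_0$ is fixed, the measures $Q(x,\cdot)$, $v\le v_0$, have a common minorant of mass at least $c(v_0)$.*

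**Proof.** For large $L$ put $\mathcal C_y=\{|v-y|\le L/T,\ \max R_i\le L/T\}$, where $y\ge0$ in the case of the queue.

*Step 1. Minorization on $\mathcal C_y$.* Start in $\mathcal C_y$ and use the original time scale. Suppose that the next $r$ interarrival times are at most $L$, which has probability at least $2^{-r}$. Suppose also that the next $r$ service times exceed $(2r+3)L$. Then $r$ starts occur on distinct servers by time $rL$. Afterwards $V$ reaches $yT+(r+2)L$ at a time $t^*\le(2r+3)L$. None of these times depends on the service times.

The residuals at $t^*$ are the service times shifted by bounded amounts. They therefore have joint density at least $c_L$ on a fixed unit cube. By the strong Markov property at $t^*$, the measures $Q(x,\cdot)$, $x\in\mathcal C_y$, have a common minorant of mass $c_L$, and similarly for $\overline Q$. It now suffices to show that, from the initial states in question, one same set $\mathcal C_y$ is visited in bounded time with probability bounded below.

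*Step 2. The free process, and the queue with $\delta_r>0$.* Call $y$ *missed* if $V$ crosses it in the direction of $\delta_r$ by time $t$, yet $\mathcal C_y$ is not visited by then. We claim that the expected Lebesgue measure of the missed levels is at most
$$C_1+C(1+t)L^{1-\alpha},\tag{3.3}$$
with $C_1$ independent of $t$ and $L$.

Upward motion has unit speed. So if $\delta_r>0$, this measure is at most the time during which some residual exceeds $L/T$. That time is at most $1$ plus the sum of the service times exceeding $L/T$, and (3.3) follows.

If $\delta_r<0$, a missed level is crossed either by a jump larger than $L/T$, or by a jump made while some residual exceeds $L/T$. Jumps of the first kind contribute at most $C(1+t)L^{1-\alpha}$, and jumps up to time $1$ contribute at most $C_1$. During a service of original length $\sigma>L$, the expected number of starts is at most $C\sigma$, and each jump has mean $a_T/T$. Summing over these services proves (3.3).

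Take an interval of length $8(C_1+1)$ lying just beyond $v$ and $v'$ in the direction of $\delta_r$. For the queue, take it within $[0,\infty)$. By Lemma 1, choose $t$ such that each of the two processes crosses all of it by time $t$ with probability at least $3/4$. Then choose $L$ so that (3.3) is at most $C_1+1$. For some $y$ in the interval, the two probabilities of missing $y$ add up to at most $1/4$. Each process visits that $\mathcal C_y$ with probability at least $1/2$.

*Step 3. The queue with $\delta_r<0$.* Let $v\le v_0$. Since $Z_t\le v_0+t+1$, the expected total busy time of the servers in $[0,t]$ is at most $r+\rho_T(v_0+t+1)$. As $r>\rho_T$, we can fix $t$ so that the expected time with an idle server is at least $4$. At such times $V<0$.

As in Step 2, the expected time during which $V<-L/T$ or $\max R_i>L/T$ is at most $2+C(1+t)L^{1-\alpha}$, hence at most $3$ for large $L$. So $\mathcal C_0$ is visited by time $t$ with probability at least $1/t$. This proves the last assertion, and the first one for bounded $v$. For large $v$, use Step 2 and the bound $\|Q(x,\cdot)-\overline Q(x,\cdot)\|\le Ce^{-\eta v}$. ∎

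The next lemma describes the singularity of (3.1) at $\Lambda=0$.

**Lemma 3.** *For each small $\eta>0$, there is a disc about $\Lambda=0$, independent of $T$, on which the following hold with uniform bounds.*

(i) *There are a holomorphic function $z_*=1-\Lambda/|\delta_r|+O(\Lambda^2)$, real for real $\Lambda$, and a holomorphic family $H_\Lambda$ of operators on $\mathcal M_\eta$ commuting with $S$, such that for $\Lambda>0$,*
$$(I-w\overline Q)^{-1}=H_\Lambda\,(I-z_*S^{\pm1})^{-1},$$
*the sign being that of $\delta_r$.*

(ii) *If $\delta_r>0$, then $(I-wQ)^{-1}$ extends holomorphically as an operator on $\mathcal M_{-\eta}$.*

(iii) *If $\delta_r<0$, then $\Lambda(I-wQ)^{-1}$ extends holomorphically as an operator on $\mathcal M_\eta$.*

**Proof.** (i) On the cell $[0,1)\times[0,1]^r$ define $\overline Q(z)(x,\cdot)=\sum_{n\in\mathbb Z}z^n\overline Q(x,S^n\cdot)$. By (3.2), this is bounded and holomorphic in a fixed annulus about $|z|=1$.

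By Lemma 2, the Markov kernel $\overline Q(1)$ contracts measures of mass zero by a factor $1-c$. Perturbation theory (Kato, 1966, Ch. VII) then gives, in a fixed neighborhood of $1$, a simple holomorphic eigenvalue $\chi(z)$ with $\chi(1)=1$. The rest of the spectrum stays in a smaller disc, with uniform resolvent bounds. The derivative of $\overline Q(z)^n1$ at $z=1$ is $n\delta_r+O(1)$ by Lemma 1, so $\chi'(1)=\delta_r$. Hence $w\chi(z)=1$ has a single root near $1$, namely $z(\Lambda)=1+\Lambda/\delta_r+O(\Lambda^2)$.

Next, Lemma 2 applied to $x$ and $Sx$ gives a measure $\xi$ of mass $c$ with $\overline Q(x,\cdot)\ge(\xi+\xi S^{-1})/2$. Therefore
$$\|\overline Q(z)\|\le1-c\,(1-|1+z|/2),\qquad|z|=1 .$$
It follows that $(z-z(\Lambda))(I-w\overline Q(z))^{-1}$ is bounded and holomorphic on the product of a fixed annulus and a fixed disc. Its Laurent coefficients decay exponentially. This is (i), with $z_*=z(\Lambda)^{\mp1}$.

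(ii) This follows from $(I-wQ)^{-1}=I+wG_\Lambda$ and Lemma 1(i).

(iii) We use Harris' theorem in the form of Hairer and Mattingly (2011, Theorems 1.2 and 1.3). It applies to a Markov kernel $K$ such that $Kh\le h/2+C$ for some $h\ge0$, and such that the $K(x,\cdot)$ with $h(x)\le5C$ have a common minorant of mass $c$. It states that $K^n$ converges geometrically to an invariant law in the norm $\int(1+h)\,d|m|$, with constants depending only on $c$ and $C$.

By Lemmas 1(ii) and 2, this applies to a fixed power of $Q$ with $h=e^{\eta v}$. So $\sum w^nQ^n$ is $1/\Lambda$ times a projection, plus a series converging for $|w|<1+c$. ∎

**Lemma 4.** *If two pairs in $\mathcal F$ are within $\epsilon$ in total variation, their stationary waiting times, without truncation, are within $C\epsilon^{(\alpha-1)/(2\alpha)}$ in total variation.*

**Proof.** Work in the original time scale and set
$$\Pi_\lambda=\lambda E\sum_ne^{-\lambda t_n}\mathbb 1\{W_n\in\cdot\}.$$
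By the law of large numbers, $\Pi_\lambda$ converges weakly to $\Pi_0=P\{W\in\cdot\}/E\tau$ as $\lambda\to0$.

If two inputs are within $\epsilon$, they can be coupled so that the first $n$ customers agree with probability at least $1-Cn\epsilon$. Also $t_n$ is at least the $n$-th arrival time. So the two measures $\Pi_\lambda$ differ by at most $C\lambda\sum_nn\epsilon e^{-c\lambda n}\le C\epsilon/\lambda$.

For an input truncated at $T$, (3.1) and Lemma 3(iii) with $r=s$ give $\|\Pi_\lambda-\Pi_{\lambda/2}\|\le C\lambda T$ when $\lambda T$ is small. Without truncation, we thus have $\|\Pi_\lambda-\Pi_{\lambda/2}\|\le C(\lambda T+T^{-\alpha}/\lambda)$. Taking $T=\lambda^{-2/(\alpha+1)}$ and summing over $\lambda,\lambda/2,\dots$ yields
$$\|\Pi_\lambda-\Pi_0\|\le C\lambda^{(\alpha-1)/(\alpha+1)}.\tag{3.4}$$
Apply this to both inputs with $\lambda=\epsilon^{(\alpha+1)/(2\alpha)}$, and normalize. ∎

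We now return to the given input and restore the long services. Fix $M$, take $I$ large, and let
$$\nu(d\mu)=\sum_{i\le I}\frac{c_i}{\Gamma(\alpha_i)}\mu^{\alpha_i-1}\,d\mu,\qquad0<\mu<\mu^*,$$
with $\mu^*$ so small that $\nu$ is positive. Define a modified input, in the original scale, as follows. Interarrival times are truncated at $T$. A service time exceeding $T$ is replaced by $T$ plus an exponential variable, whose rate has law proportional to $e^{-\mu T}\nu(d\mu)$.

Since $\int\mu e^{-\mu x}\nu(d\mu)=B'(x)+O(x^{-\alpha_{I+1}-1})$, the modified pair belongs to $\mathcal F$ and is within $O(T^{-\alpha_{I+1}})$ of the given one. By Lemma 4, we can fix $I$ so that its stationary waiting time $W^*$ is within $O(T^{-M})$ of $W$ in total variation.

In units of $T$, we view a long service as a period during which the server is *blocked*, ending at rate $\mu$, after which the server is restored with residual $1$. Enlarge the state by recording the blocked servers and their rates. Let $\mathbf U_\lambda$ be the analogue of $U_\lambda$ for the process in which blocked servers are restored but no new blocking occurs. Suppose that the blocked servers have rates $\mu_j$, $j\in A$. Decomposing at the first restoration gives
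$$\mathbf U_\lambda=U_\Lambda+\sum_{j\in A}\mu_jG_\Lambda\,\mathcal R_j\mathbf U_\lambda,\qquad r=s-|A|,\quad\Lambda=\lambda+\sum_{j\in A}\mu_j,\tag{3.5}$$
where $\mathcal R_j$ restores the server with index $j$.

For a start state $x$, let $\Delta_\mu(x,\cdot)$ be the law of the next state when the server is blocked with rate $\mu$, minus that law when the server receives residual $1$. Put
$$\nu_T(d\mu)=\omega_T\sum_{i\le I}\frac{c_iT^{1-\alpha_i}}{\Gamma(\alpha_i)}\mu^{\alpha_i-1}e^{-\mu}\,d\mu,\qquad0<\mu<\mu^*T,\tag{3.6}$$
where $\omega_T=\overline B(T)/\int e^{-\mu T}\nu(d\mu)$ tends to $1$. At a start, the transition kernel of the modified queue differs from the truncated one by $\Delta/T$, where $\Delta=\int\Delta_\mu\,\nu_T(d\mu)$. Its potential therefore satisfies the resolvent equation
$$\mathbf U^*_\lambda=\mathbf U_\lambda+\mathbf U^*_\lambda\,\Delta\,\mathbf U_\lambda .\tag{3.7}$$

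The next estimate allows us to iterate (3.7). It says that the total effect of one blocking is at most proportional to its duration, however long the other servers remain blocked.

**Lemma 5.** *In total variation, $\|\Delta_\mu\mathbf U_\lambda(x,\cdot)\|\le C(1+1/\mu)$ for all $\lambda,\mu>0$ and all enlarged start states $x$.*

**Proof.** For a function on the states of the $r$-server queue, put
$$[h]=\sup_{x,x'}\frac{|h(x)-h(x')|}{1+|v-v'|}.$$

*Step 1. If $|f|\le1$ and $h$ is $U_\Lambda f$ or $G_\Lambda f$, then $[h]\le C$.* Since $|h|\le C(1+1/\Lambda)$, we may assume $\Lambda\le1$. For a stopping time $\zeta$, the strong Markov property and (3.2) give
$$|h(x)-E_xh(X_\zeta)|\le E(\zeta+N_\zeta)+\Lambda\|h\|_\infty E\zeta\le C(1+E\zeta).\tag{3.8}$$
Let $\Omega$ be the supremum of $|h(x)-h(x')|$ over $|v-v'|\le1$, and consider any two states with $v<v'$.

If $\delta_r>0$, run the queue from $x$ until $V=v'$. If $\delta_r<0$, run it from $x'$ until $V\le\max(v,0)$; until then it agrees with the free process. By Lemma 1, the expected duration is at most $C(1+v'-v)$, and the final level is within $1$ of that of the other state. So
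$$|h(x)-h(x')|\le\Omega+C(1+|v-v'|).$$
Now (3.8), with an independent exponential $\zeta$, gives $|h-Qh|\le C$. By Lemma 2, (3.2) and the last display, $|Qh(x)-Qh(x')|\le(1-c)\Omega+C$ when $|v-v'|\le1$. Thus $\Omega\le(1-c)\Omega+C$, which proves the claim.

*Step 2. For bounded $h$, $[\Lambda G_\Lambda h]\le C[h]$.* The resolvent identity gives
$$\Lambda G_\Lambda h=h+(\Lambda G_\Lambda-G_\Lambda-I)(h-Qh).$$
Since $|h-Qh|\le C[h]$, the claim follows from Step 1.

*Step 3. Conclusion.* Let $h=\mathbf U_\lambda f$ with $|f|\le1$. By (3.5) and induction on $|A|$, the first two steps give $[h]\le C$ for each fixed set of blocked servers and rates.

Run two copies of the process from the two states that define $\Delta_\mu$, using the same restoration times for the servers blocked earlier. Stop both when the new blocking ends, at an exponential time of mean $1/\mu$. They then have the same blocked servers. By (3.2), the expected values of $N$ and of the displacement of $V$ up to that time are at most $C(1+1/\mu)$. Hence $|\Delta_\mu h|\le C(1+1/\mu)$. ∎

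Let $o$ be the state $v=0$, $R=0$ with no server blocked, and define
$$m_k=\lambda\mathbf U_\lambda(o,\cdot)\,\Delta_{\mu_1}\mathbf U_\lambda\cdots\Delta_{\mu_k}\mathbf U_\lambda,\qquad u_{k,n}(\lambda,\mu)=m_k\{v\ge n\}.$$
For $\lambda\le1$, Lemma 5 gives
$$|u_{k,n}|\le C^{k+1}\prod_{j\le k}(1+1/\mu_j).\tag{3.9}$$
Since $\alpha>1$, we have $\int(1+1/\mu)\,\nu_T(d\mu)=O(T^{1-\alpha})$. So iteration of (3.7) converges. For a large fixed $k_0$, uniformly in $n$ and $\lambda$,
$$\lambda\mathbf U^*_\lambda(o,\{v\ge n\})=\sum_{k\le k_0}\int u_{k,n}(\lambda,\mu)\,\nu_T^{\otimes k}(d\mu)+O(T^{-M}).\tag{3.10}$$
By (3.4), the left side tends to $P\{W^*\ge nT\}/a_T$ as $\lambda\to0$.

We next locate the singularities of $u_{k,n}$. Fix $k$, a set $J\subset\{1,\dots,k\}$ and $\epsilon'>0$. The variables $\mu_j$, $j\notin J$, are *frozen* at values greater than $\epsilon'$. The *small* variables are $\mu_0=\lambda$ and the $\mu_j$, $j\in J$.

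A quantity defined for positive values of the small variables is called *holomorphic* if it extends to a bounded holomorphic function on a polydisc about $0$. A *factor* is a holomorphic scalar which, for positive values of the variables, lies between $c\max_{j\in A}\mu_j$ and $C\max_{j\in A}\mu_j$, for some nonempty $A\subset J\cup\{0\}$. Its *rank* is $|A\setminus\{0\}|$. All radii and bounds may depend on $k$ and $\epsilon'$, but not on $T$ or on the frozen values.

**Lemma 6.** *For $|z|<1$,*
$$\sum_{n\ge0}u_{k,n}z^n=\frac{g(z)}{D\,p(z)},\qquad p(z)=\prod_i(1-z_iz),\tag{3.11}$$
*where $D$ is a finite product of factors, each of the finitely many $1-z_i$ is a factor of rank at least $d$, and $g$ is holomorphic jointly in the small variables and in $|z|<e^\eta$, for some $\eta>0$.*

**Proof.** Call a family of finite signed measures $m$, carried by $v\ge-1$, *admissible* if $\ell=D\,m\,p(S)$ is holomorphic with values in some $\mathcal M_\eta$, $\eta>0$, for some $D$ and $p$ as in the statement. Sums of admissible families are admissible. Expanding $p(S)^{-1}$ in powers of $S$ shows that $Dm$ is holomorphic with values in $\mathcal M_{-\eta'}$, for any $\eta'>0$, on a smaller polydisc. We shall decrease $\eta$ and the polydisc finitely many times.

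*Step 1. Reduction.* A regular kernel $K_1+K_2$, depending holomorphically on the small variables, preserves admissibility, because
$$Dm(K_1+K_2)p(S)=\ell K_1+DmK_2\,p(S).$$
By (3.5), $m_k$ is a finite sum of measures obtained from the mass $\lambda$ at $o$ by applying kernels $U_\Lambda$ and $\mu_jG_\Lambda$, restorations, and the two parts of $\Delta_{\mu_j}$, split according to the server used.

The restorations and the parts of $\Delta_{\mu_j}$ commute with $S$ and move $v$ by at most $1$, so they are regular. The kernels $U_\Lambda$ and $\mu_jG_\Lambda$ are regular, with uniform bounds, if $\Lambda$ contains a frozen variable. By (3.1), it remains to show that $y=m(I-wQ)^{-1}$ is admissible when $m$ is admissible and $\Lambda$ is a sum of small variables. In this case $\Lambda$ and $1-z_*$ are factors.

*Step 2. The case $\delta_r>0$.* By Lemma 3(ii), $Dy$ is holomorphic with values in $\mathcal M_{-\eta}$. Since $y(I-w\overline Q)=m+wy(Q-\overline Q)$, Lemma 3(i) gives
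$$Dy\,p(S)(I-z_*S)=\bigl(\ell+wDy(Q-\overline Q)p(S)\bigr)H_\Lambda .$$
The right side is holomorphic with values in $\mathcal M_\eta$. As $r\le\lfloor\rho\rfloor$, at least $d$ servers are blocked, so $1-z_*$ has rank at least $d$. Thus $y$ is admissible.

*Step 3. The case $\delta_r<0$.* Put $\bar y=m(I-w\overline Q)^{-1}$ and $D'=Dp(z_*)$. Each $1-z_iz_*$ is a factor, being comparable to $(1-z_i)+(1-z_*)$. Write $p(z_*)=p(z)+(1-z_*/z)\tilde p(z)$, where $\tilde p$ is a polynomial with holomorphic coefficients. By Lemma 3(i),
$$D'\bar y=\ell H_\Lambda(I-z_*S^{-1})^{-1}+\ell H_\Lambda\,\tilde p(S)\,p(S)^{-1}.$$
In particular, $D'\bar y$ is holomorphic with values in $\mathcal M_{-\eta}$.

Let superscripts $+$ and $-$ denote restriction to $v\ge-1$ and to $v<-1$. The first summand involves only downward shifts of a measure in $\mathcal M_\eta$, so its $+$ part is holomorphic in $\mathcal M_\eta$. Likewise, the $-$ part of the second summand is holomorphic in $\mathcal M_\eta$. It follows that $\bar y^+$ is admissible.

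Restricting the equation for $\bar y$ to $v\ge-1$ gives $\bar y^+(I-wQ)=m+e$, where
$$e=w\bigl(\bar y^+(\overline Q-Q)\bigr)^++w\bigl(\bar y^-\overline Q\bigr)^+ .$$
Both operations on the right map $\mathcal M_{-\eta}$ boundedly to $\mathcal M_\eta$; for the second, this is because $V$ rises at speed at most $1$. So $D'e$ is holomorphic in $\mathcal M_\eta$. By Lemma 3(iii), $y=\bar y^+-e(I-wQ)^{-1}$ is admissible, with the additional factor $\Lambda$.

*Step 4. Generating functions.* The measure $m_k$ is carried by $v\ge0$. By admissibility, $\sum_nz^nm_k\{n\le v<n+1\}=\hat\ell(z)/(Dp(z))$, with $\hat\ell$ holomorphic for $|z|<e^\eta$. Passing to tails gives (3.11), with $Dp(1)$ in place of $D$ and
$$g(z)=\frac{\hat\ell(1)p(z)-z\hat\ell(z)p(1)}{1-z}.\qquad∎$$

The last lemma integrates over the small variables. Relabel $J$ as $\{1,\dots,q\}$. Choose $\epsilon<\min(\epsilon',\eta/2)$ such that Lemma 6 holds on the polydisc of radius $2\epsilon$, with all $|1-z_i|\le1/2$.

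**Lemma 7.** *The limit $u_{k,n}(0,\mu)$ as $\lambda\to0$ exists. Let $\beta_1,\dots,\beta_q>1$ and $\gamma_j=\sum_{i\le j}(\beta_i-1)$. Then*
$$I_n=\int_{0<\mu_1\le\cdots\le\mu_q\le\epsilon}u_{k,n}(0,\mu)\prod_{j\le q}\mu_j^{\beta_j-1}e^{-\mu_j}\,d\mu_j$$
*has an expansion of every order in the functions $n^{-\gamma}\log^ln$, where $l$ is less than the number of indices $j\ge d$ with $\gamma\in\gamma_j+\mathbb N$. The coefficients and the remainder bounds are uniformly bounded in $T$ and in the frozen variables.*

**Proof.** Here "smooth" means smooth on a closed cube, with uniform bounds on each derivative. We use a consequence of Taylor's formula: a smooth function that is bounded by a constant times a monomial is that monomial times a smooth function.

*Step 1. Removing $D$.* For $\lambda\le\mu_1$ write $\mu_j=\epsilon y_jy_{j+1}\cdots y_q$, $0\le j\le q$, with $y\in[0,1]^{q+1}$. Every factor is a monomial in $y$ times a smooth function bounded below.

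For fixed $|z|<1$, the function $\tilde g=\mu_1\cdots\mu_q\,g/D$ is bounded, by (3.9) and (3.11). So $\mu_1\cdots\mu_q\,g$ is divisible by the monomial of $D$. Divisibility means that certain derivatives vanish on faces of the cube. These derivatives are holomorphic in $z$, so they vanish for all $|z|<e^\eta$. Thus $\tilde g$ is smooth in $y$ and holomorphic in $z$.

We may therefore set $y_0=0$, which proves the first assertion. Absorbing $\prod e^{-\mu_j}$ and a power of $\epsilon$ into $\tilde g$, we obtain
$$\Phi(z)=\sum_nI_nz^n=\int_{[0,1]^q}\frac{\tilde g(z,y)}{p(z)}\prod_{j=1}^qy_j^{\gamma_j}\frac{dy_j}{y_j}.$$
This is holomorphic in $\{|z|<e^\eta\}\setminus[1,\infty)$. If $q<d$, then $p=1$ and $I_n$ is exponentially small. So assume $q\ge d$.

*Step 2. Removing $p$.* Let $\Psi(\theta)=\theta\Phi(e^{-\theta})$, with $|\theta|=\epsilon t$, $0<t\le1$, and $|\arg\theta|\le3\pi/4$. Then $|1-z_ie^{-\theta}|$ is comparable to $\max(|\theta|,\mu_j)$ for some $j\ge d$, because of the condition on ranks.

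Split the integral into the regions $|\theta|\le\mu_d$ and $\mu_j\le|\theta|\le\mu_{j+1}$, $d\le j\le q$, where $\mu_{q+1}=\epsilon$. In the first region, add the coordinate $y''=|\theta|/\mu_d$ and put $j=d-1$. In the others, replace $y_j$ by the two coordinates $y'=\mu_j/|\theta|$ and $y''=|\theta|/\mu_{j+1}$. In every region,
$$t=y''y_{j+1}\cdots y_q,$$
and $p(e^{-\theta})$ is a monomial times a smooth function of modulus bounded below.

By (3.9), the function $\psi=\theta\tilde g/p$ is bounded for $|\arg\theta|\le\pi/4$. Arguing as in Step 1, now with analyticity in $\arg\theta$, we see that $\psi$ is smooth in the new coordinates for $|\arg\theta|\le3\pi/4$. This argument also applies with $y_0$ kept as a variable.

*Step 3. Expansion of $\Psi$.* Integrate out the coordinates which do not occur in $t$. Each region contributes an integral of the form
$$\int_{\xi_1\cdots\xi_h=t}f(\xi)\,\xi_1^{e_1}\cdots\xi_h^{e_h}\,\frac{d\xi_2}{\xi_2}\cdots\frac{d\xi_h}{\xi_h},\tag{3.12}$$
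with $f$ smooth on $[0,1]^h$. The exponents $(e_i)$ are $(0,\gamma_d,\dots,\gamma_q)$ in the first region and $(\gamma_j,\dots,\gamma_q)$ in the others.

Apply Taylor's formula to a high order in each variable. Then (3.12) becomes a finite sum of multiplicative convolutions on $(0,1]$. Their members are powers $t^{e_i+m}$, at most one for each $i$, and possibly one function vanishing to high order at $0$. Convolution with $t^e$ adds a term $t^e$, raises by one the power of the logarithm attached to that exponent if it is already present, and preserves remainders of order higher than $e$.

So (3.12) has an expansion in the functions $t^\gamma\log^lt$, with $l$ less than the number of $i$ such that $\gamma\in e_i+\mathbb N$. The coefficients and remainders are linear in $f$ and bounded in terms of finitely many of its derivatives.

The leading coefficient of the resulting expansion of $\Psi$, multiplied by $|\theta|^\gamma$, is a locally uniform limit of rescalings of $\Psi$. It is thus holomorphic and homogeneous, hence a multiple of $\theta^\gamma$. Subtracting and repeating, we obtain an expansion of $\Psi$ in the functions $\theta^\gamma\log^l\theta$, uniformly in the sector.

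*Step 4. Inversion.* In Cauchy's formula for $I_n$, move the contour to the circle $|z|=e^{\epsilon/\sqrt2}$, notched along $\arg\theta=\pm3\pi/4$ and $|\theta|=1/n$. Up to an exponentially small error, $I_n$ is the integral of $e^{n\theta}\Psi(\theta)/(2\pi i\theta)$ along the notch.

A remainder $O(|\theta|^M)$ contributes $O(n^{-M})$. By Hankel's formula, $\theta^\gamma\log^l\theta$ contributes
$$\frac{\partial^l}{\partial\gamma^l}\,\frac{n^{-\gamma}}{\Gamma(1-\gamma)} .$$
At positive integers, the zero of $1/\Gamma(1-\gamma)$ removes one power of the logarithm, or the whole term if $l=0$. This cancels the effect of the exponent $0$ in the first region. Finally, there is no constant term, since $I_n\to0$ by (3.9), (3.11) and dominated convergence. ∎

We can now prove the Theorem.

*Step 1. An expansion for each $T$.* Fix $k\le k_0$. Put $\epsilon_0=1$, and let $\epsilon_{i+1}$ be a value of $\epsilon$ suitable for $\epsilon'=\epsilon_i$ and for all $J$. Given $\mu\in(0,\infty)^k$, let $i\le k$ be the least index such that no coordinate lies in $(\epsilon_{i+1},\epsilon_i]$, and let $J=\{j:\mu_j\le\epsilon_{i+1}\}$.

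The set of $\mu$ with given $i$ and $J$ is the product of $(0,\epsilon_{i+1}]^J$ and a set of frozen values. On each such set, order the small variables, insert (3.6), apply Lemma 7, and integrate over the frozen variables. By (3.9), we may let $\lambda\to0$ in (3.10).

Let $\mathcal P$ be the span of the functions $x^{-\gamma}\log^lx$ with $\gamma\in\mathcal E$, $\gamma\le M$ and $l<\operatorname{mult}\gamma$. It is finite-dimensional and invariant under dilations. With $F(x)=P\{W\ge x\}$, we have shown that for each large $T$ there is $p_T\in\mathcal P$ such that
$$|F(nT)-p_T(nT)|\le C(T^{-M}+n^{-M}),\qquad n=1,2,\dots\tag{3.13}$$

*Step 2. Removing $T$.* We may assume $M/3\notin\mathcal E$. For $h=2,3$ let $\mathsf D_hf(x)=f(hx)$. The operator
$$\mathsf L_h=\prod_{\gamma\in\mathcal E,\ \gamma\le M}(\mathsf D_h-h^{-\gamma})^{\operatorname{mult}\gamma}$$
annihilates $\mathcal P$. Given a large $x$, apply (3.13) with $T=x/\lceil\sqrt x\,\rceil$. All the points $h^jx$ are multiples of $T$, so $\mathsf L_hF(x)=O(x^{-M/2})$.

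Along each sequence $(h^jx)_j$ this is a linear recurrence with constant coefficients. Solving it gives
$$F(x)=\sum_{\gamma<M/3}\ \sum_{l<\operatorname{mult}\gamma}C^{(h)}_{\gamma,l}(x)\,x^{-\gamma}\log^lx+O(x^{-M/3}),$$
where the $C^{(h)}_{\gamma,l}$ are bounded, measurable and invariant under $\mathsf D_h$.

Compare the two expansions term by term, in decreasing order of magnitude. If the earlier coefficients agree, then $C^{(2)}-C^{(3)}$ tends to $0$. So $\mathsf D_3C^{(2)}-C^{(2)}$ tends to $0$, and it vanishes because it is $\mathsf D_2$-invariant. Then $C^{(2)}-C^{(3)}$ is $\mathsf D_3$-invariant, and vanishes too.

Each coefficient is thus invariant under both dilations. Since $\log2/\log3$ is irrational, it is constant almost everywhere. We obtain an expansion with constant coefficients, valid with a uniform remainder outside a null set. Taking limits from the right gives it for $P\{W>x\}$ at every $x$. As $M$ is arbitrary, the first assertion of the Theorem follows.

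*Step 3. Simple exponents.* Let $\gamma=n(\alpha-1)$ be simple and take $M>3\gamma$. Apply $\mathsf L_2$, with its factor for $\gamma$ omitted, to (3.13) at $x=T\lceil T\rceil$. This shows that the coefficient of $x^{-\gamma}$ in $p_T$ tends to $P_\gamma$ as $T\to\infty$.

A term of (3.10) with $k$ blockings and exponents $\beta_1,\dots,\beta_k$ contributes $O(T^{\gamma-\sum(\beta_j-1)})$ to that coefficient. By simplicity and Lemma 7, it contributes only if its $n$ smallest variables are small and have exponent $\alpha$. In the limit there remains only the term with $k=n$, all $\beta_j=\alpha$ and $\mu\in(0,\epsilon_1]^n$.

For this term we need the coefficient of $\theta^\gamma$ in $\Psi$, or that of $\theta^\gamma\log\theta$ if $\gamma$ is an integer. In each region of Lemma 7, the last coordinate scales $\theta$, $\lambda$ and $\mu$ simultaneously, and it carries the exponent $\gamma_n=\gamma$. Setting that coordinate to $0$ in $\psi$ changes (3.12) by an integral of the same form with $\gamma_n+1$ in place of $\gamma_n$. This does not affect the coefficient we need. So we may replace the integrand by its scaling limit.

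For fixed $T$, start the $r$-server queue from level $v/h$ and let $h\to0$. The law of large numbers for renewal processes gives
$$hV_{t/h}\to(v+\delta_rt)^+,\qquad ha_TN_{t/h}\to v+t-(v+\delta_rt)^+,$$
in probability, uniformly in the residuals and locally uniformly in $v$ and $t$. By (3.2), after rescaling $v$, the kernels $hG_{h\Lambda}$ and $ha_TU_{h\Lambda}$ have bounded mass and converge weakly, locally uniformly in the initial state. Their limits are the weakly continuous kernels represented by $\mathsf G$ and $\mathsf U$ at load $\rho_T$. Hence (3.5) turns into (2.2), and for positive $\theta,\lambda,\mu$,
$$\lim_{h\to0}h^{n+1}\theta\sum_ju_{n,j}(h\lambda,h\mu)e^{-h\theta j}=a_T^{-n-1}\sum_A\bigl(\mathsf U_Af_{n,A}(0)-\mathsf U_Af_{n,A}(\theta)\bigr).$$

The right side is continuous in the load. Multiplied by $\mu_1\cdots\mu_n$, it is, up to a constant, the restriction of $\psi$ to a face. It is therefore smooth in the coordinates, including $y_0$, uniformly in $T$. So it converges with all its derivatives as $T\to\infty$, and we may also let $\lambda\to0$.

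This shows that $\phi_n$ exists, that (2.3) has an expansion, and that the relevant coefficients converge. By homogeneity, the coefficient is the same for the cubes $(0,\epsilon_1]^n$ and $(0,1]^n$. Multiplying by $a_T(\omega_Tc_0/\Gamma(\alpha))^n$ and using Hankel's formula as in Lemma 7 gives (2.4). Finally, $\kappa_d>0$ by the lower bound in (1.1). ∎
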